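# Which SO(10) Models with Two Higgs Multiplets Can Reproduce the Observed Fermion Masses?

Claude

*Autonomous unpublished manuscript*

**Abstract.** The SO(10) models with Higgs scalars **10**+**120** or **126**+**120** are regarded as unrealistic on the basis of numerical searches and approximate arguments. We derive an exact three-generation inequality that excludes both by the quark sector alone. It contains only quark masses and moduli of mixing elements, and it holds for arbitrary complex couplings and vacuum expectation values. The data violate it by a factor of 2.5, and a violation persists under renormalization group evolution and large threshold corrections. An exact bound for the **10**+**126** model, which excludes a real **10**, is also given.

## I. Introduction

In SO(10) unification each generation fills a single **16**, and renormalizable Yukawa couplings are possible only with the scalars **10**, **120** and $\overline{\mathbf{126}}$ (written **126** below). One multiplet gives no quark mixing, so the smallest candidates have two. Which pairs can describe the charged fermions?

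Matsuda, Koide and Fukuyama [1] examined the relation [2]

$$M_e=c_dM_d+c_uM_u \tag{1.1}$$

among the charged lepton and quark mass matrices. They found solutions for **10**+**126** and reported others for **10**+**120**. The first result has since been confirmed and extended to neutrinos [3,4]. The models with a **120** looked promising for two generations [5,6], but three-generation fits failed, both for **10**+**120** [7] and for **126**+**120** [3,4]. Analytically, these two models are known to require $m_\tau\simeq m_b$ and $m_\tau\simeq3m_b$, respectively [5–8]. A real **10** with a **126** is disfavored by a two-generation argument [6] and by the parameter values found in fits [8].

This evidence leaves three gaps.

(i) An unsuccessful minimization of a function with many local minima is not a proof.

(ii) Each fit uses particular inputs at the unification scale $\Lambda_X$. The authors of Ref. [7] note that their result does not carry over to split supersymmetry, for which the **10**+**120** model was proposed [5]. Moreover, threshold corrections can change $m_b$, $m_s$ and $m_d$ substantially [9,10].

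(iii) The fits and the $b$–$\tau$ relations involve the charged leptons, so they do not tell us whether a correction to the lepton sector could save the models.

In this paper we address these points with exact inequalities. The main one has the approximate form

$$\frac{m_s}{m_b}\lesssim\frac{m_d}{m_b}+\frac{m_c}{m_t}+C\,|V_{cb}|^2 . \tag{1.2}$$

Here $C$ is an explicit function of quark observables. The data give $C\simeq3$, whereas $C\simeq8$ would be needed.

## II. Outline of the investigation

We assume three **16**'s and one Yukawa matrix per Higgs multiplet. Thus a complex **10** or **120** has a single coupling, as it does with supersymmetry or a Peccei–Quinn symmetry.

Three of the six pairs fail at once. Two **10**'s or two **126**'s give $M_e\propto M_d$, although $m_d/m_s$ is ten times $m_e/m_\mu$. Two **120**'s give antisymmetric matrices, which have two equal masses. The pair **10**+**126** is treated in Sec. VI.

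For the remaining pairs, **10**+**120** and **126**+**120**, we have

$$M_d=\alpha_dS+\beta_dA,\qquad M_u=\alpha_uS+\beta_uA,\qquad S^T=S,\quad A^T=-A, \tag{2.1}$$

where all quantities are complex and unrestricted. The masses are nondegenerate, so neither symmetric part vanishes. Absorbing $\alpha_d$ into $S$, we write

$$D\equiv M_d=S+z_dA,\qquad U\equiv\frac{\alpha_d}{\alpha_u}M_u=S+z_uA . \tag{2.2}$$

### A. The symmetric parts

Let $N(M)$ be the sum of the singular values of $(M+M^T)/2$. It obeys the triangle inequality.

For unit vectors $x,y$ we have $N(xy^T)=1$. To see this, choose the phase of $y$ so that $x^\dagger y$ is real. Then $w_\pm=(x\pm y)/2$ are orthogonal, and the symmetric part of $xy^T$ is $w_+w_+^T-w_-w_-^T$. Its singular values add up to $|w_+|^2+|w_-|^2=1$.

Applying this to the singular value decomposition of a matrix with singular values $\sigma_1\le\sigma_2\le\sigma_3$, we get

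$$\sigma_3-\sigma_2-\sigma_1\le N(M)\le\sigma_3+\sigma_2+\sigma_1 . \tag{2.3}$$

A closely related inequality was used for $b$–$\tau$ unification in Ref. [7].

Since $N(U)=N(D)$, Eq. (2.3) shows that the singular values of $U$ are at most

$$\bar m_q=\frac{m_b+m_s+m_d}{m_t-m_c-m_u}\,m_q\qquad(q=u,c,t). \tag{2.4}$$

We now apply Eq. (2.3) to the cofactor matrices. The singular values of ${\rm cof}\,M$ are $\sigma_1\sigma_2$, $\sigma_1\sigma_3$ and $\sigma_2\sigma_3$.

Put $A_{ij}=\epsilon_{ijk}a_k$, so that ${\rm cof}\,A=\mathbf a\mathbf a^T$. The matrix ${\rm cof}(S+zA)$ is quadratic in $z$. Its linear term is antisymmetric, because transposition reverses the sign of $z$. Its symmetric part is therefore ${\rm cof}\,S+z^2\mathbf a\mathbf a^T$, and

$$T_d\equiv N({\rm cof}\,D-{\rm cof}\,U)=|z_d^2-z_u^2|\,|\mathbf a|^2 . \tag{2.5}$$

The triangle inequality and Eq. (2.3) give

$$T_d\ge\Delta\equiv m_sm_b-m_d(m_s+m_b)-\rho,\qquad \rho\equiv\bar m_c\bar m_t+\bar m_u\bar m_t+\bar m_u\bar m_c . \tag{2.6}$$

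### B. The quark mixing

A unitary change of family basis, $M\to WMW^T$, preserves the form (2.1). We choose it so that $UU^\dagger$ is diagonal with increasing entries. The rows of $U$ then satisfy

$$|U_1|\le\bar m_u,\qquad |U_2|\le\bar m_c . \tag{2.7}$$

In this basis $DD^\dagger=V\,{\rm diag}(m_d^2,m_s^2,m_b^2)V^\dagger$, where $V$ is the Cabibbo–Kobayashi–Maskawa (CKM) matrix. Three quantities built from the rows of $D$ are thus observable:

$$\begin{aligned}
n^2&\equiv|D_1|^2=m_d^2|V_{ud}|^2+m_s^2|V_{us}|^2+m_b^2|V_{ub}|^2,\\
g^2&\equiv|D_1|^2+|D_2|^2=\sum_{j=d,s,b}m_j^2\,(1-|V_{tj}|^2),\\
X^2&\equiv|D_1\times D_2|^2=m_s^2m_b^2|V_{td}|^2+m_d^2m_b^2|V_{ts}|^2+m_d^2m_s^2|V_{tb}|^2 .
\end{aligned}\tag{2.8}$$

The last line is the 33 element of the adjugate of $DD^\dagger$.

The difference $B=D-U=(z_d-z_u)A$ is antisymmetric. Its associated vector is

$$\mathbf b=(z_d-z_u)\mathbf a=(D_{23},-D_{13},D_{12})-(U_{23},-U_{13},U_{12}),$$

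and hence

$$|\mathbf b|\le g+\bar m_u+\bar m_c . \tag{2.9}$$

Next we show that $B_{12}$ cannot be small. Write $D_i=p_i+q_i$ for $i=1,2$, with

$$p_i=(U_{i1},U_{i2},0),\qquad q_1=(0,B_{12},D_{13}),\qquad q_2=(-B_{12},0,D_{23}).$$

Then $q_1\times q_2=B_{12}\,r$, where $r=(D_{23},-D_{13},B_{12})$. Since $B_{12}=D_{12}-U_{12}$, we have $|q_2|\le|r|\le g+\bar m_u$. The identity

$$D_1\times D_2=D_1\times p_2+p_1\times q_2+q_1\times q_2$$

now yields $X\le n\bar m_c+(\bar m_u+|B_{12}|)(g+\bar m_u)$. In other words,

$$|B_{12}|\ge\Gamma\equiv\frac{X-n\bar m_c}{g+\bar m_u}-\bar m_u . \tag{2.10}$$

Finally, the antisymmetric parts of $U$ and $D$ come from the same matrix $A$. This means that

$$(z_d+z_u)A_{12}=B_{12}+U_{12}-U_{21}.$$

Multiplying Eq. (2.5) by $|B_{12}|$ and using Eq. (2.7), we find

$$T_d\,|B_{12}|=|\mathbf b|^2\,|B_{12}+U_{12}-U_{21}|\le|\mathbf b|^2\,(|B_{12}|+\bar m_u+\bar m_c). \tag{2.11}$$

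Equations (2.6) and (2.9)–(2.11) prove our main result.

**Inequality I.** *Let the quark mass matrices have the form (2.1), with nondegenerate masses and $m_t>m_c+m_u$. If $\Gamma>0$, then*

$$\boxed{\;\Delta\le(g+\bar m_u+\bar m_c)^2\left(1+\frac{\bar m_u+\bar m_c}{\Gamma}\right).\;}\tag{2.12}$$

No expansion has been made, and no phase has been fixed.

The mechanism is simple. The observed $|V_{td}|$ requires $B_{12}$ to be comparable to $\bar m_c$. Since $U-U^T$ is proportional to $B$, and its 12 element is at most about $\bar m_c$, the up-quark matrix must be nearly symmetric. The **120** can then add only a term of order $|V_{cb}|^2m_b$ to the strange quark mass.

## III. Evolution effect

Equation (2.1) holds at $\mu=\Lambda_X$. To control the evolution, we express Inequality I through

$$v=\sqrt{1-|V_{tb}|^2},\qquad \eta=\frac{m_c/m_t}{m_s/m_b},\qquad \xi=\frac{v^2}{m_s/m_b}. \tag{3.1}$$

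We assume $\eta\le1/2$ and

$$\begin{gathered}
m_d/m_s\le0.06,\qquad m_u/m_c\le0.005,\qquad m_c/m_t\le0.005,\\
m_s/m_b\le\min(0.04,\;v/2),\\
|V_{us}|\le0.23,\qquad |V_{ub}|\le0.1\,v,\qquad |V_{td}|\ge0.19\,v .
\end{gathered}\tag{3.2}$$

Set $m_b=1$ and $s=m_s$. Equation (2.4) gives $\bar m_t\le1.0424/0.994975<1.0477$, and therefore

$$\bar m_c\le1.0477\,\eta s,\qquad \bar m_u\le0.00524\,\eta s,\qquad \rho\le1.104\,\eta s . \tag{3.3}$$

From Eq. (2.8),

$$g\le1.1185\,v,\qquad n\le0.1554\,v,\qquad X\ge0.19\,sv . \tag{3.4}$$

In particular $g+\bar m_u\le1.12\,v$. It follows that

$$\Delta\ge(0.937-1.104\eta)s,\qquad \Gamma\ge(0.169-0.151\eta)s>0,$$

$$g+\bar m_u+\bar m_c\le(1.119+0.527\eta)v .$$

Inequality I then requires

$$\xi\ge\xi_*(\eta)\equiv\frac{(0.937-1.104\eta)(0.169-0.151\eta)}{(1.119+0.527\eta)^2\,(0.169+0.902\eta)} . \tag{3.5}$$

The function $\xi_*$ decreases on $[0,1/2]$, and

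$$\xi_*(0.05)>0.506,\qquad \xi_*(0.4)>0.0574,\qquad \xi_*(0.5)>0.0303 .$$

Furthermore, $\ln(\eta\xi_*)$ is concave. In its second derivative, the term from $\eta$ outweighs that from $0.169+0.902\eta$, and the term from $0.937-1.104\eta$ outweighs that from the squared factor. The remaining term is negative.

The minimum of $\eta\xi_*$ on an interval therefore lies at an endpoint. Consequently, **no matrices of the form (2.1) reproduce data that satisfy Eq. (3.2), $\xi\le1/2$, and either**

$$\eta\le0.4,\quad\eta\xi\le0.0229\qquad\text{or}\qquad\eta\le0.5,\quad\eta\xi\le0.015 . \tag{3.6}$$

This statement is exact. To follow the data between scales we use the standard one-loop approximation of third-generation dominance [11], as in Ref. [1]. Define $I_q=\int y_q^2\,d\ln\mu/16\pi^2$. The scaling factors are

$$\begin{aligned}
m_{u,c}/m_t&:\quad e^{-\alpha I_t-\beta I_b},\\
m_{d,s}/m_b&:\quad e^{-\alpha I_b-\beta I_t},\\
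|V_{ub}|,|V_{cb}|,|V_{td}|,|V_{ts}|&:\quad e^{-\beta(I_t+I_b)},
\end{aligned}\tag{3.7}$$

while $|V_{us}|$ is unchanged. The coefficients are:

- $(\alpha,\beta)=(\tfrac32,-\tfrac32)$ in the standard model (SM), and in split supersymmetry below the scalar masses;
- $(\alpha,\beta)=(\tfrac32,\tfrac12)$ in the type II two-doublet model;
- $(\alpha,\beta)=(3,1)$ in the minimal supersymmetric standard model (MSSM).

Hence

$$\eta\propto e^{-(\alpha-\beta)(I_t-I_b)},\qquad \eta\xi\propto e^{-\alpha I_t+(2\alpha-3\beta)I_b},\qquad \frac{m_s}{m_bv}\propto e^{-(\alpha-\beta)I_b}. \tag{3.8}$$

None of these increases toward $\Lambda_X$, provided $I_b\le I_t$ (in the SM, $I_b\le I_t/5$, which is amply satisfied). The other conditions concern invariant ratios or have wide margins. Thus the exclusion at $m_Z$ carries over to $\Lambda_X$.

Supersymmetric threshold corrections, in the parametrization of Ref. [10], multiply $m_{d,s}/m_b$ and the four small CKM elements by a common factor $\chi$. They send $\eta\to\eta/\chi$ and $\xi\to\chi\xi$. The product $\eta\xi$ in Eq. (3.6) is therefore unaffected.

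## IV. Numerical study

All numbers in this section come from direct substitution of published inputs. At $\mu=m_Z$, Ref. [10] gives

$$\begin{gathered}
(y_u,y_c,y_t)=(7.04\times10^{-6},\;3.56\times10^{-3},\;0.967),\\
(y_d,y_s,y_b)=(1.54\times10^{-5},\;3.06\times10^{-4},\;1.630\times10^{-2}),\\
(s_{12},s_{23},s_{13},\delta)=(0.2251,\;0.04193,\;0.00370,\;1.139),
\end{gathered}\tag{4.1}$$

with errors of about two per cent or less. In units of $m_b$ we obtain

$$\bar m_t=1.023,\qquad \bar m_c=3.77\times10^{-3},\qquad \bar m_u=7.5\times10^{-6},$$

$$n=5.69\times10^{-3},\qquad g=4.61\times10^{-2},\qquad X=1.67\times10^{-4},\qquad \Gamma=3.14\times10^{-3}.$$

The left side of Inequality I is $0.0139$ and the right side is $0.0055$. The inequality is violated by a factor of 2.5.

Table I also lists published values at $\Lambda_X$. Every row satisfies Eq. (3.2) and violates Eq. (3.5) by a factor of two or more.

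**Table I.** Central values and the required minimum $\xi_*$. The MSSM rows are the sets B, D and C2 of Ref. [12], as tabulated in Ref. [3].

| Input | $m_c/m_t$ | $m_s/m_b$ | $v$ | $\eta$ | $\xi$ | $\eta\xi$ | $\xi_*$ |
|---|---|---|---|---|---|---|---|
| $m_Z$ [10] | 0.00368 | 0.0188 | 0.0421 | 0.196 | 0.094 | 0.0185 | 0.19 |
| SM, $\Lambda_X$ [8] | 0.00319 | 0.0217 | 0.0487 | 0.147 | 0.109 | 0.0161 | 0.26 |
| MSSM, $\tan\beta=10$ | 0.0025 | 0.019 | 0.0402 | 0.132 | 0.085 | 0.0112 | 0.29 |
| MSSM, $\tan\beta=50$ | 0.0023 | 0.016 | 0.0372 | 0.144 | 0.087 | 0.0125 | 0.27 |
| MSSM, $\tan\beta=38$, with thresholds | 0.0023 | 0.010 | 0.0238 | 0.230 | 0.057 | 0.0130 | 0.16 |

By Eq. (3.6), the first row remains excluded for $0.5\le\chi\le2$. The third and fourth rows remain excluded for $0.3\le\chi\le2$.

Inequality I also accounts for the two kinds of minima found in Ref. [7] when the CKM angles were fitted. In one of them $m_t$ is an order of magnitude too small, and in the other $m_s$ is. Both evade Eq. (2.12) by making $\Delta$ negative.

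For the **10**+**120** solutions of Ref. [1], the two sides of Eq. (2.12) are about $0.021$ and $0.006$. Those solutions impose Eq. (1.1) on Hermitian matrices, which does not ensure that one Yukawa matrix is symmetric and the other antisymmetric. They are therefore not solutions of the model.

We can also bound the correction needed to repair the model. Suppose that $M_d=M_d^0+Z$, where $M_u$ and $M_d^0$ have the form (2.1). Assume Eq. (3.2) and

$$\eta\le0.2,\qquad \xi\le0.115, \tag{4.2}$$

as in the first four rows of Table I. Then $s\le\xi/4\le0.02875$.

Let the largest singular value $\|Z\|$ be at most $0.04\,s$. Each singular value and each row of $M_d$ then changes by at most $0.04\,s$. The singular values of $M_d^0$ sum to less than $1.034$, so Eq. (3.3) remains valid. For $M_d^0$ we find

$$\Delta\ge0.634\,s,\qquad g\le1.147\,v,\qquad n\le0.1754\,v,$$

$$X\ge\big[0.19-0.04\,(0.1554+1.1185)-0.0008\big]sv\ge0.138\,sv,\qquad \Gamma\ge0.087\,s .$$

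The right side of Eq. (2.12) is at most $(1.253)^2(3.43)\,\xi s<0.62\,s$, which is a contradiction. Hence

$$\|Z\|>0.04\,m_s . \tag{4.3}$$

In particular, the model with all three multiplets has $M_d=H+F+G$ and $M_u\propto H+\sigma F+\tau G$, where $H$, $F$ and $G$ come from the **10**, **126** and **120**. Taking $Z=(1-\sigma)F$ shows that any fit of these data must have $|1-\sigma|\,\|F\|>0.04\,m_s$.

## V. 120 and the charged leptons

The charged leptons give a second test, which does not use the CKM matrix. Let $E=M_e$ for **10**+**120** and $E=-M_e/3$ for **126**+**120**. In both cases $E=S+z_eA$. We denote its singular values by $\hat m_e,\hat m_\mu,\hat m_\tau$.

The determinant of $S+zA$ is even in $z$ and has degree at most three, so it is linear in $z^2$ (see also Ref. [7]). Define $T_e$ as in Eq. (2.5), with $E$ in place of $D$. We then have the exact sum rule

$$|\det D-\det U|\;T_e=|\det E-\det U|\;T_d . \tag{5.1}$$

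Bounding $T_e$ from below and $T_d$ from above by Eq. (2.3) gives the following result.

**Inequality II.** *Let $P=\bar m_u\bar m_c\bar m_t$, and suppose that $m_dm_sm_b\ge P$. Then*

$$\begin{aligned}
&(m_dm_sm_b-P)\,\big[\hat m_\mu\hat m_\tau-\hat m_e(\hat m_\mu+\hat m_\tau)-\rho\big]\\
&\qquad\le(\hat m_e\hat m_\mu\hat m_\tau+P)\,\big[m_sm_b+m_d(m_s+m_b)+\rho\big].
\end{aligned}\tag{5.2}$$

Roughly, $m_d$ cannot exceed $(1+\eta)\hat m_e$ by much. For the SM masses at $\Lambda_X$ [8], the left side exceeds the right by a factor of 2.0 for **10**+**120** and 4.9 for **126**+**120**.

This inequality is close to optimal. The best mass-only fit of Ref. [7] reached only $m_d=0.411$ MeV, against an input of $1.504$ MeV. For the masses of that fit, the ratio of the two sides of Eq. (5.2) is $0.96$.

## VI. 10 and 126

In this model all the matrices are symmetric:

$$M_d=M_0+M_1,\qquad M_e=M_0-3M_1,\qquad M_u=c_0M_0+c_1M_1 . \tag{6.1}$$

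Both down-type vacuum expectation values must be nonzero, since otherwise $M_e\propto M_d$. Quark mixing requires $c_0\ne c_1$. Thus Eq. (1.1) holds, with $c_d+c_uc_0=1$. A real **10** has $|c_0|=1$ [6].

Put $y=|c_d|$. Equation (1.1) gives $|c_u|m_t\le m_\tau+ym_b$, so that

$$|c_0|\ge\frac{(y-1)\,m_t}{m_\tau+y\,m_b}. \tag{6.2}$$

To bound $y$, take $M_u$ diagonal. Then $M_d=\sum_jm_jV_jV_j^T$, where the $V_j$ are the columns of a rephased CKM matrix. The upper $2\times2$ block of $M_d$ has norm at most $m_s+v^2m_b$. The vector $((M_d)_{13},(M_d)_{23})$ has length at most $v(m_b+m_s)$.

The corresponding block and vector of $M_e$ are therefore bounded by

$$h=y\,(m_s+v^2m_b)+(m_\tau+ym_b)\frac{m_c}{m_t},\qquad f=yv\,(m_b+m_s). \tag{6.3}$$

Set this block of $M_e$ to zero. The resulting matrix has rank at most two, and its two largest singular values obey $r_+r_-\le f^2$. Weyl's inequalities give $r_+\ge m_\tau-h$ and $m_\mu\le r_-+h$. We thus obtain a third result.

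**Inequality III.** *Every symmetric solution of Eq. (1.1) with $h<m_\tau$ satisfies*

$$m_\mu\le h+\frac{f^2}{m_\tau-h}. \tag{6.4}$$

Assume Eqs. (3.2) and (4.2), together with $m_\mu\ge3m_s$, $m_\tau\ge m_b$ and $0.05\le m_\mu/m_\tau\le0.07$. The SM values at $\Lambda_X$ satisfy all of these. If $y\le3/2$, then

$$h\le\tfrac32(1+\xi+\eta)m_s+0.005\,m_\tau\le0.758\,m_\mu,\qquad f^2\le0.092\,m_\mu m_\tau .$$

The right side of Eq. (6.4) would be below $0.86\,m_\mu$, which is impossible. Therefore

$$|c_d|>\frac32,\qquad |c_0|>\frac{m_t}{2m_\tau+3m_b}. \tag{6.5}$$

The masses of Ref. [8] give $|c_0|>11$. A real **10** is thus excluded for three generations with arbitrary phases, which settles the point left open in Ref. [6]. The solutions of Ref. [1], with $|c_d|\simeq3$ and $c_0\simeq35$, are consistent with these bounds.

## VII. Summary and Discussion

We have examined all six renormalizable SO(10) Yukawa sectors with two Higgs multiplets. Within the stated ranges of masses and mixings, only a complex **10** with a **126** can reproduce the charged fermions. That this pair does so is known from Refs. [1,3,4], and we have not rederived it.

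The main new result is Inequality I, which excludes **10**+**120** and **126**+**120** without reference to the leptons. No change confined to the lepton masses, the Clebsch coefficients or the neutrino sector can rescue these models. The exclusion covers the nonsupersymmetric, split and low-energy supersymmetric cases, and it applies to any theory whose quark matrices have the form (2.1). Equation (4.3) gives a lower bound on any further contribution that would repair them.

The inequalities are exact, but their application needs masses and mixings at $\Lambda_X$. The excluded domain (3.6) does not extend to $m_s/m_b<2m_c/m_t$. In the MSSM, reaching that region takes threshold corrections that lower $m_s/m_b$ by more than a factor of three. Corrections that large have been invoked for a model with an additional small **126** coupling [9], and we make no claim about it. Likewise, a model with intermediate gauge symmetries must be tested by inserting its own values at $\Lambda_X$ into Eq. (2.12). Whether Inequalities I and II can be combined and sharpened to exclude threshold corrections of arbitrary size remains open.

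## References

[1] K. Matsuda, Y. Koide and T. Fukuyama, Phys. Rev. D **64**, 053015 (2001), hep-ph/0010026.

[2] K. S. Babu and R. N. Mohapatra, Phys. Rev. Lett. **70**, 2845 (1993).

[3] A. S. Joshipura and K. M. Patel, arXiv:1102.5148.

[4] A. Dueck and W. Rodejohann, arXiv:1306.4468.

[5] B. Bajc and G. Senjanović, hep-ph/0411193 and hep-ph/0507169.

[6] B. Bajc, A. Melfo, G. Senjanović and F. Vissani, hep-ph/0510139.

[7] L. Lavoura, H. Kühböck and W. Grimus, hep-ph/0603259.

[8] K. S. Babu, B. Bajc and S. Saad, arXiv:1612.04329.

[9] C. S. Aulakh and S. K. Garg, arXiv:0807.0917.

[10] S. Antusch, K. Hinze and S. Saad, arXiv:2510.01312.

[11] M. Olechowski and S. Pokorski, Phys. Lett. B **257**, 388 (1991); V. Barger, M. S. Berger and P. Ohmann, Phys. Rev. D **47**, 2038 (1993).

[12] G. G. Ross and M. Serna, Phys. Lett. B **664**, 97 (2008).
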